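# Finite staircase of striped solids for hard-core bosons with in-plane dipole-dipole interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard-core bosons on a square lattice with dipole moments polarized along a lattice axis, keeping the whole $1/r^3$ interaction. Quantum Monte Carlo simulations of this model found many density plateaus at small hopping $t$. They left open whether a devil's staircase or incommensurate phases result in the thermodynamic limit. We prove that neither occurs when $t/V>0$ is sufficiently small. The ground-state density takes only finitely many values, which are separated by first-order transitions. Every fraction with denominator up to $(2/\pi)\ln(V/t)$ has a plateau, and no fraction with denominator above $(2/\pi)\ln(V/t)+2\ln\ln(V/t)+1$ has one. The number of plateaus is therefore asymptotic to $(12/\pi^4)\ln^2(V/t)$. The cause is a van der Waals attraction between stripes, generated by their quantum fluctuations.

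## I. INTRODUCTION

Solids stabilized by the dipole-dipole interaction have now been imaged with erbium atoms in an optical lattice [1]. Since the interaction has infinite range, solids of many different periods compete. In one dimension, a classical convex repulsion produces a complete devil's staircase, in which every rational filling has its own plateau [2]. Numerical evidence for such staircases has also been found for two-dimensional bosons with dipoles perpendicular to the plane [3].

Ohgoe, Suzuki, and Kawashima [4] simulated hard-core bosons with dipoles along the $y$ axis. The Hamiltonian is

$$H=-t\sum_{\langle i,j\rangle}(b_i^\dagger b_j+\mathrm{h.c.})+H_0,\qquad H_0=\frac12\sum_{i,j}V_{ij}n_in_j,\tag{1}$$

$$V(x,y)=V\,\frac{x^2-2y^2}{(x^2+y^2)^{5/2}},\qquad V(0,0)=0 .$$

The lattice is an $L\times L$ torus, and $V_{ij}$ is the sum of $V(x,y)$ over periodic images. For $t/V\lesssim0.61$ they found stripe plateaus whose number grew with $L$ up to $L=24$. Their data could not distinguish a devil's staircase from incommensurate phases. Later simulations of tilted dipoles found similar incompressible states, which were expected to become dense in the thermodynamic limit [5]. Strong size dependence and metastability remain an obstacle in recent simulations [6]. Rigorous stripe results exist for related classical spin models [7]. To our knowledge, the question of Ref. [4] has not been settled for any $t>0$.

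In this paper, we settle it for small $t/V$. The physical ingredients have precedents. Halsey and Toor showed that thermal fluctuations make dipolar chains attract [8]. An attraction between domain walls is known to terminate sequences of modulated phases [9], and wall interactions induced by quantum fluctuations were studied in Ref. [10]. On the technical side, we use local unitary transformations as in Ref. [11], an iteration with relatively bounded remainders as in Ref. [12], and the successive removal of unstable phases familiar from Pirogov-Sinai theory [13]. The stability theorems of Refs. [11–13] do not cover a $1/r^3$ tail, so we prove the one we need.

Section II states the result. Section III derives an effective energy for stripe patterns, and Sec. IV finds its minimizers. In Sec. V, we control all remaining quantum corrections and complete the proof. Section VI is a summary.

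## II. GROUND-STATE PHASE DIAGRAM

Let $e(\mu)$ be the ground-state energy per site of $H-\mu N$ in the limit $L\to\infty$, where $N=\sum_in_i$. The limit exists because the interaction is absolutely summable. The function $e$ is concave, and the density is $\rho(\mu)=-e'(\mu)$. Put

$$\lambda=\ln\frac Vt,\qquad Q=\Big\lfloor\frac{2\lambda}{\pi}\Big\rfloor,\qquad Q'=\Big\lceil\frac{2\lambda}{\pi}+2\ln\lambda\Big\rceil .\tag{2}$$

Let $\mathcal F_Q$ be the Farey set of fractions in $[0,1]$ with denominator at most $Q$. Our main result is the following.

**Theorem.** *There is $t_0>0$ such that, for $0<t/V<t_0$, the density $\rho(\mu)$ is a step function with finitely many steps on the whole $\mu$ axis. The set $\mathcal P$ of its plateau values satisfies*

$$\mathcal F_Q\subset\mathcal P\subset\mathcal F_{Q'} .\tag{3}$$

Thus there is no incommensurate or compressible phase, and every change of density is a jump of at least $1/Q'^2$. The empty lattice jumps directly to a density $1/q$ with $Q\le q\le Q'$. Since $|\mathcal F_Q|\sim3Q^2/\pi^2$, the number of plateaus is

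$$|\mathcal P|=\Big(\frac{12}{\pi^4}+o(1)\Big)\ln^2\frac Vt\qquad(t/V\to0).\tag{4}$$

The proof also identifies the states. The *uniform pattern* of density $p/q$ has column $x$ filled when

$$g_x=\lfloor(x+1)p/q+\theta\rfloor-\lfloor xp/q+\theta\rfloor$$

equals one, and empty otherwise. Let $\mathcal G$ be the set of uniform patterns with $q\le Q'$, including all translates. At every $\mu$, the energy $e(\mu)$ is attained by a member of $\mathcal G$ dressed by a number-conserving unitary transformation.

The scale $Q$ can be understood qualitatively. Two rigid columns at distance $d$ repel each other only as $e^{-2\pi d}$. A particle that hops virtually out of a column interacts with a similar fluctuation in another column as $r^{-5}$. In second order, this gives an attraction of order $t^4d^{-9}$ per unit length. The attraction wins beyond $d\simeq2\lambda/\pi$, and longer periods then separate into shorter ones.

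Below we set $V=1$ and take $t$ sufficiently small. The constants $C,c>0$ are independent of $t$, $\mu$, and $L$. The side of the torus is a large multiple of $Q'!$.

## III. EFFECTIVE ENERGY OF STRIPES

### A. Classical limit

Since $V(x,y)=-\partial_y^2(x^2+y^2)^{-1/2}$, Poisson summation gives the interaction between columns:

$$U(d)=\sum_yV(d,y)=16\pi^2\sum_{m\ge1}m^2K_0(2\pi md)\quad(d\ge1).\tag{5}$$

Here $K_0$ is the modified Bessel function. We also have $U(0)=-4\zeta(3)$. The function $e^zK_0(z)$ decreases, is at most $(\pi/2z)^{1/2}$, and is asymptotic to this bound. Hence, for $d\ge1$,

$$U(d)\asymp d^{-1/2}e^{-2\pi d},\qquad U(d+1)\le e^{-2\pi}U(d),\qquad\sum_{d\ge1}U(d)<0.15 .\tag{6}$$

For a periodic row $\sigma$, let $F_0(\sigma)=\frac12\sum_{x,x'}U(x-x')\sigma_x\sigma_{x'}$ be the energy per period. Write $n_y$ for row $y$ of a configuration $n$. A *kink* is a vertical bond with unequal occupations, and $D(n)$ is the number of kinks. A configuration without kinks is called *columnar* and is identified with its row.

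**Lemma 1.** $H_0(n)\ge\sum_yF_0(n_y)+0.7\,D(n)$.

*Proof.* In Fourier space, we must show that $\frac12[\hat V(k_x,k_y)-\hat V(k_x,0)]\ge0.7\cdot2(1-\cos k_y)$. From $1/r=2\pi^{-1/2}\int_0^\infty e^{-s^2r^2}ds$, the left side equals $\pi^{-1/2}\int_0^\infty\vartheta_s(k_x)\,\tau_s(k_y)\,ds$, where

$$\vartheta_s(k)=\sum_xe^{-s^2x^2}\cos kx,\qquad \tau_s(k)=\sum_y(4s^4y^2-2s^2)e^{-s^2y^2}(1-\cos ky).$$

Jacobi's product formula gives $\vartheta_s(k)\ge\vartheta_s(\pi)\ge\max(0,1-2e^{-s^2})$.

For $s^2\le1/2$, Poisson summation gives

$$\tau_s(k)=\frac{\sqrt\pi}{s}\sum_m[\varphi(k+2\pi m)-\varphi(2\pi m)],\qquad\varphi(u)=u^2e^{-u^2/4s^2}.$$

The function $\varphi$ is convex for $u\ge\pi$. Pairing $m$ with $-m$ shows that $\tau_s(k)\ge0$ for $|k|\le\pi$.

For $s^2\ge1/2$, every term of $\tau_s$ is nonnegative, and we keep only $y=\pm1$. The coefficient of $2(1-\cos k_y)$ is then at least

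$$\pi^{-1/2}\int_{1/\sqrt2}^\infty(1-2e^{-s^2})(4s^4-2s^2)e^{-s^2}ds\ \ge\ 1-2^{-5/2}-\frac1{4\sqrt{2\pi}}>0.7 .$$

Here $1-2^{-5/2}$ is the value of the integral over $(0,\infty)$, and the integrand is at most $1/4$ on the omitted interval. ∎

At $t=0$ the problem thus reduces to a chain with the strictly convex repulsion $U$, which has a complete devil's staircase [2].

### B. Elimination of the hopping

Let $n^X$ be $n$ with the occupations in the set $X$ reversed. A *term* $(S,X,f)$ is the operator $|n\rangle\mapsto f(n)|n^X\rangle$, where $X\subset S$ and the real function $f$ depends only on the sites in $S$. We require $f(n)=0$ unless $n^X$ and $n$ have the same particle number. The set $S$ need not be connected.

An *interaction* $\Psi$ is a translation-invariant sum of terms. Its norm is

$$\|\Psi\|_\kappa=L^{-2}\sum_{\rm terms}e^{\kappa|S|}(1+\operatorname{diam}S)\max|f| ,\tag{7}$$

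where distances are $\ell^1$ distances on the torus. The operator norm of $\Psi$ is at most $L^2\|\Psi\|_\kappa$. The norm (7) of $H_0$ diverges as $L\to\infty$, but particle conservation keeps its commutators bounded.

**Lemma 2.** *For $0<\delta<\kappa\le1$,*

$$\|\mathrm{ad}_A^m\Psi\|_{\kappa-\delta}\le m!\,(C\delta^{-2}\|A\|_\kappa)^m\|\Psi\|_\kappa,\qquad\|[H_0,A]\|_{\kappa-\delta}\le C\delta^{-2}\|A\|_\kappa .$$

*Proof.* In a nested commutator, each support $S_j$ must meet the preceding ones. This allows at most $|S_j|\sum_i|S_i|$ translations of $S_j$. The weight in Eq. (7) is submultiplicative for overlapping sets. The first bound follows from $z^m\le m!(2/\delta)^me^{\delta z/2}$.

For the second bound, put $\eta_i=1-2n_i$. The commutator multiplies $f$ by

$$H_0(n^X)-H_0(n)=\sum_jn_j\sum_{i\in X}\eta_iV_{ij}+\frac12\sum_{i,i'\in X}\eta_i\eta_{i'}V_{ii'} .$$

The last sum is $O(|X|)$. Where $f\ne0$ we have $\sum_{i\in X}\eta_i=0$. We may therefore replace $V_{ij}$ in the first sum by $V_{ij}-V_{i_0j}$, with a fixed $i_0\in X$. This difference is $O(R\,|j-i_0|^{-4})$ for $|j-i_0|>2R$, where $R=1+\operatorname{diam}S$. Hence

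$$\sum_j|V_{ij}-V_{i_0j}|\,\big(1+\operatorname{diam}(S\cup\{j\})\big)\le CR .$$

The remaining factor $|X|$ is absorbed by the loss $\delta$. ∎

**Proposition 3.** *There is an anti-Hermitian interaction $A$ such that*

$$e^{-A}He^{A}=H_0+\sum_{j=1}^4t^jH_j+\Phi_1,\qquad\|H_j\|_{1/8}\le C,\quad\|\Phi_1\|_{1/8}\le Ct^5 ,$$

*and every columnar configuration is an eigenvector of each $H_j$.*

*Proof.* Let $\sigma$ be columnar, and let $X$ be a particle-conserving flip with $1\le|X|\le8$. Then $X$ meets a filled column and an empty column, so $D(\sigma^X)\ge4$. By Eq. (6), each of the at most four moved particles lowers $\sum_yF_0$ by at most $0.3$. Lemma 1 gives $H_0(\sigma^X)-H_0(\sigma)\ge1.6$.

For a general configuration $n$, define

$$E_X(n)=\max\Big\{1,\ \sum_{i\in X}\eta_i\sum_xU(x_i-x)\,n_{(x,y_i)}+\frac12\sum_{i,i'\in X}\eta_i\eta_{i'}V_{ii'}\Big\}.$$

On columnar configurations, this is the excitation energy just bounded. Cut off the sum over $x$ at distance $l$, and write $1/E_X$ as a telescoping series in $l$. The $l$-th increment is $O(e^{-2\pi l})$ and involves at most $8(2l+1)$ sites. Multiplication by $1/E_X$ is therefore bounded in the norm (7) for $\kappa\le1/4$.

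Take $A=\sum_{j=1}^4t^jA_j$. The coefficient of $t^j$ in $e^{-A}He^A$ is $H_j=[H_0,A_j]+R_j$. Here $R_j$ is built from the earlier $A_i$ and has $|X|\le2j$. In each term of $R_j$ with $X\ne\emptyset$, replace $f$ by $-f\Pi_X/E_X$. The function $\Pi_X$ is one if no site of $X$ has a kink immediately above it, and zero otherwise. Call the sum of these terms $\tilde A_j$, and put $A_j=\tilde A_j-\tilde A_j^\dagger$.

Since $\Pi_X(\sigma^X)=0$, the adjoint $\tilde A_j^\dagger$ annihilates every columnar $\sigma$. Thus $[H_0,A_j]|\sigma\rangle$ cancels the off-diagonal part of $R_j|\sigma\rangle$. The bounds follow from Lemma 2. ∎

### C. Van der Waals attraction

The vector $e^A|\sigma\rangle$ solves the eigenvalue equation through order $t^4$, and no vanishing denominator occurs within four hops. The eigenvalues in Proposition 3 are therefore the Rayleigh-Schrödinger coefficients. Odd orders vanish because the lattice is bipartite. The energy per row is

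$$F(\sigma)=F_0(\sigma)+t^2E_2(\sigma)+t^4E_4(\sigma).\tag{8}$$

Let $\chi_x=|\sigma_x-\sigma_{x+1}|$, and define the field $h_x=\sum_{x'\ne x}U(x-x')\sigma_{x'}$, which lies in $[0,0.3]$. A hop across the bond $(x,x+1)$ costs

$$\Delta_x=4\zeta(3)-1+(\sigma_x-\sigma_{x+1})(h_{x+1}-h_x)\in[3.5,\,4.11].$$

Thus $E_2=-\sum_x\chi_x/\Delta_x$.

At fourth order, consider two hops with costs $\Delta,\Delta'$, separated by $(d,y)$ with $d\ge3$. Their interaction is $\pm J$, with

$$J=2V(d,y)-V(d+1,y)-V(d-1,y).$$

Their contribution, including the normalization term, is

$$\Big(\frac1\Delta+\frac1{\Delta'}\Big)^2\Big[\frac1{\Delta+\Delta'}-\frac1{\Delta+\Delta'\pm J}\Big]=\frac1{\Delta^2\Delta'^2}\Big[\pm J-\frac{J^2}{\Delta+\Delta'}+O(|J|^3)\Big].$$

The sum $\sum_yJ$ is exponentially small by Eq. (5), and $\sum_y|J|^3=O(d^{-14})$. Therefore

$$E_4=\sum_xE_x^{\rm loc}-\sum_{x'-x\ge3}\chi_x\chi_{x'}\Big[\frac{M(x'-x)}{\Delta_x^2\Delta_{x'}^2(\Delta_x+\Delta_{x'})}+O\big((x'-x)^{-14}\big)\Big].\tag{9}$$

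The term $E^{\rm loc}_x$ collects all other processes. It depends on the occupations within a fixed distance of $x$, and smoothly on the fields there. The remainder in the bracket depends only on the distance, the directions of the two hops, and smoothly on $\Delta_x,\Delta_{x'}$. Taylor expansion of $J$ and Poisson summation give

$$M(d)=\sum_yJ^2=c_9d^{-9}+c_{11}d^{-11}+O(d^{-13}),\qquad c_9=\int[\partial_x^2V(1,y)]^2dy>0 .\tag{10}$$

From now on, we use these formulas with the couplings of the infinite lattice. Thus $F$ is the energy per period of an $L$-periodic sequence, for any $L$. The difference from the torus formulas, summed over rows, is a diagonal interaction whose norm tends to zero as $L\to\infty$. This follows by cutting off the fields as in Proposition 3 and using dominated convergence. We absorb the difference into $\Phi_1$.

We also need a decomposition by range. In each summand of $E_2$ and $E_4$, cut off the fields at distance $l$ on the left and $l'$ on the right, and telescope in both variables. By smoothness, the double increment gains a factor $O(e^{-2\pi(l+l')})$. Collecting intervals of equal length gives

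$$F=F_0+\sum_x\sum_{j\ge0}\phi_j(\sigma_x,\dots,\sigma_{x+j}),\qquad|\phi_j|\le C\big[t^2(1+j)e^{-2\pi j}+t^4(1+j)^{-9}\big].\tag{11}$$

Since $F$ is reflection invariant, we may take each $\phi_j$ to be reflection symmetric.

## IV. SELECTION OF STRIPE PATTERNS

In this section, $L$ is the period of a row and $N$ is its particle number. We write $F_\mu=F-\mu N$. For $g\in\mathcal G$, let $\rho_g$ be its density and $e_g=F_\mu(g)/L$. Put $e_*=\min_{\mathcal G}e_g$ and $\gamma_0=t^4\lambda^{-13}$.

### A. Short distances

We call a sequence *balanced* if, for every $l\le Q$, the particle numbers in any two windows of length $l$ differ by at most one.

**Lemma 4.** *Add to $F$ the translates of any reflection-symmetric function of at most $2Q'+1$ consecutive sites, bounded in absolute value by $\gamma_0$. For large $L$, every minimizer at fixed $L$ and $N$ is balanced.*

*Proof.* Suppose that balance first fails at length $l\le Q$. Then the sequence contains windows $0w0$ and $1w1$ of length $l$, where $w$ is a palindrome (Ref. [14], Proposition 2.1.3). These windows are disjoint, since deleting an overlap would give a shorter unbalanced pair.

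Reverse the segment that runs from the beginning of the first $w$ to the end of the second. Both windows become $0w1$. By reflection symmetry, only intervals that contain one of the two whole windows can change the energy. At most $2(j-l+2)$ such intervals have diameter $j$.

The pairs of $F_0$ at distance $l-1$ lower the energy by $U(l-1)$. By Eq. (6), longer pairs change it by less than $0.01\,U(l-1)$. By Eq. (11), all other terms change it by at most

$$C\big(t^2le^{-2\pi l}+t^4l^{-7}+Q'\gamma_0\big).$$

Since $t^4\le e^{-2\pi Q}$, this is $o(U(l-1))$ uniformly in $l\le Q$. The energy therefore decreases, which is a contradiction. ∎

Let $\sigma$ be balanced with density $\rho=N/L$, and let $z(x)$ be its cumulative particle number. Then $|z(x+l)-z(x)-\rho l|<1$ for $l\le Q$. On any $Q+1$ consecutive points we thus have $z(x)=\lfloor\rho x+\theta\rfloor$, where $\theta$ is the maximum of $z(x)-\rho x$ on those points. So every window of length $Q$ occurs in the uniform pattern of density $\rho$.

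If $\rho\in\mathcal F_Q$, it follows that $\sigma$ is that uniform pattern. Otherwise, we use the following standard description of Sturmian factors by their two-cycle Rauzy graph [14,15].

*Let $\rho$ lie strictly between neighbors in $\mathcal F_Q$ with denominators $a\le b$, so that $a+b>Q$. There are words $\mathsf u,\mathsf v$ of lengths $a,b$, and a palindrome $\mathsf w$ of length $a+b-2$, with the following properties.*

1. *A sequence whose windows of length $Q$ all occur in the uniform pattern of density $\rho$ is a concatenation of the tiles $\mathsf u$ and $\mathsf v$.*
2. *We have $\{\mathsf{uv},\mathsf{vu}\}=\{\mathsf w01,\mathsf w10\}$, and every one-sided infinite concatenation of tiles begins with $\mathsf w$.*
3. *The periodic repetitions of $\mathsf u$ and of $\mathsf{vu}^m$, $m\ge0$, are uniform patterns.*

By property 2, a *swap* $\mathsf{uv}\to\mathsf{vu}$ is the single hop between $\mathsf w01\mathsf w$ and $\mathsf w10\mathsf w$. Every swap therefore has the same mirror-symmetric surroundings.

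### B. Long distances

Consider any periodic concatenation with $n_{\mathsf u}$ and $n_{\mathsf v}$ tiles of the two kinds. Let $d_i\in\{b,b+a,b+2a,\dots\}$ be the distances between successive $\mathsf v$ tiles.

**Lemma 5.** *There is an energy $F^\flat$ with $|F-F^\flat|\le Ct^5L$ such that, on all these concatenations,*

$$F^\flat=n_{\mathsf u}F_{\mathsf u}+n_{\mathsf v}F_{\mathsf v}+\sum_i\sum_{k\ge1}I(d_i+\dots+d_{i+k-1}),\qquad I(d)=\sum_{j\ge1}j\,\Gamma(d+ja).\tag{12}$$

*Here $F_{\mathsf u}$ and $F_{\mathsf v}$ are constants, $\Gamma(d)=O(d^{-11})$, and*

$$\Gamma(d)\le-ct^4d^{-11}\qquad(d>Q').\tag{13}$$

*Proof.* To define $F^\flat$, keep $F_0$ unchanged. Drop the part of $E_2$ with $j\ge Q$ in the decomposition (11). In $E_4$, cut off all fields symmetrically at distance $\lfloor Q/3\rfloor$ from the bonds concerned. The error per site is $O(t^6\lambda+t^{16/3})$.

Take two swaps on disjoint pairs of tiles, at a distance $d\ge a+b>Q$. Define $-\Gamma(d)$ as the mixed second difference of $F^\flat$ under the two swaps. For periodic sequences, this is to be summed over images. Only $F_0$ and the pair sum in Eq. (9) depend on both swaps. Each truncated $\Delta_x$ that is affected by a swap sees only the surrounding copies of $\mathsf w$. Hence $\Gamma(d)$ does not depend on the other tiles.

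Put $\alpha_x(s)=\chi_xe^{-s\Delta_x}/\Delta_x^2$. The factor multiplying $M$ in Eq. (9) is $\int_0^\infty\alpha_x\alpha_{x'}\,ds$. Let $\delta\alpha_x$ be the change under a swap on the bond $x=0$. It decays exponentially in $|x|$ and in $s$. Since $\mathsf w$ is a palindrome, $\delta\alpha_{-x}=-\delta\alpha_x$. Put $P(s)=\sum_xx\,\delta\alpha_x(s)$.

We expand Eq. (10) in $\sum_{x,x'}\delta\alpha_x\delta\alpha_{x'}M(d+x'-x)$. The zeroth and first orders vanish by antisymmetry, and the second order gives $-90c_9d^{-11}P^2$. The remainder in Eq. (9) involves $O(Q^2)$ pairs and contributes $O(d^{-12})$. Thus

$$\Gamma(d)=U(d+1)-2U(d)+U(d-1)-t^4\Big[90c_9d^{-11}\int_0^\infty P(s)^2ds+O(d^{-12})\Big].\tag{14}$$

The integral is bounded below uniformly in $\mathsf w$. Indeed, the swap changes $\chi_1$, so $|\delta\alpha_1(0)|\ge4.11^{-2}$. For $x\ge2$, it leaves $\chi_x$ unchanged and changes $\Delta_x$ by at most $U(x-1)$. Hence

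$$|P(0)|\ge2\Big[4.11^{-2}-2\cdot3.5^{-3}\sum_{x\ge2}xU(x-1)\Big]>0.08 .$$

Since $|P'(s)|\le C$, we get $\int P^2ds\ge c$. For $d>Q'$, the ratio of $U(d-1)$ to $t^4d^{-11}$ is $O(\lambda^{21/2-4\pi})$, which tends to zero. This proves Eq. (13).

It remains to prove Eq. (12). By construction, $I(d+a)-2I(d)+I(d-a)=\Gamma(d)$. A swap moves one $\mathsf v$ tile by $a$. Therefore $F^\flat$ minus the double sum in Eq. (12) has vanishing mixed differences.

The change of this difference under one swap is then independent of the order of the other tiles. Carrying a $\mathsf u$ tile once around the period restores the cyclic word, so the change is zero. The difference thus depends only on $n_{\mathsf u}$ and $n_{\mathsf v}$.

Evaluating it on $\mathsf u^{n_{\mathsf u}}\mathsf v^{n_{\mathsf v}}$ gives $n_{\mathsf u}F_{\mathsf u}+n_{\mathsf v}F_{\mathsf v}+O(1)$, because all couplings have finite first moments. Applying this to many repetitions of the period removes the $O(1)$. ∎

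### C. Energy cost of defects

A site $x$ has the *$R$-label* $g\in\mathcal G$ if $\sigma=g$ on $[x-R,x+R]$. Let $B_R(\sigma)$ count the sites per period that have no such label. Two members of $\mathcal G$ that agree on $2Q'$ consecutive sites coincide. For $R\ge Q'$, labels are therefore unique, and adjacent labels are equal.

**Proposition 6.** *Let $r=\lceil\lambda^3\rceil$ and $\gamma=t^4\lambda^{-17}$. For every $\mu$ and every periodic $\sigma$,*

$$F_\mu(\sigma)\ge\sum_{x\ \text{with }r\text{-label}}e_{g(x)}+(e_*+\gamma)B_r(\sigma).\tag{15}$$

*Proof.* We first prove the weaker inequality

$$F_\mu(\sigma)\ge Le_*+\gamma_0B_{Q'}(\sigma)-Ct^5L .\tag{16}$$

After repeating the period, it suffices to prove this for a minimizer of $F-\gamma_0B_{Q'}$ at fixed $L$ and $N$. By Lemma 4, this minimizer is balanced. If it belongs to $\mathcal G$, there is nothing to prove. Otherwise Lemma 5 applies.

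For $k\ge2$, the function $j\mapsto I(kb+ja)$, $j\ge0$, is concave. This follows from Eq. (13), because $2b+a\ge\frac32(a+b)>Q'$. Jensen's inequality gives

$$\sum_iI(d_i+\dots+d_{i+k-1})\ge\sum_iI(kd_i).$$

For $k=2$, every unequal pair $d_i,d_{i+1}\le Q'$ improves this inequality by at least $\frac12|\Gamma(d_i+d_{i+1})|\ge ct^4\lambda^{-11}$.

For $d=b+ma$, let $Z(d)$ be the value of $F^\flat-\mu N-de_*$ on one period of the repetition of $\mathsf{vu}^m$. Then $F^\flat-\mu N-Le_*$ is at least $\sum_iZ(d_i)$ plus the improvements just found.

If $d\le Q'$, that repetition belongs to $\mathcal G$, so $Z(d)\ge-Ct^5d$. If $d>Q'$, then

$$I(d)-I(d-a)=-\sum_{j\ge0}\Gamma(d+ja)\ge|\Gamma(d)|,$$

and likewise $I(kd)\ge I(kd-ka)$. The repetition of $\mathsf u$ also belongs to $\mathcal G$. Hence $Z(d)-Z(d-a)\ge|\Gamma(d)|-Ct^5a$. Summing over the steps beyond $Q'$ gives $Z(d)\ge ct^4\lambda^{-11}-Ct^5d$.

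Call a $\mathsf v$ tile *irregular* unless its two adjacent distances are equal and at most $Q'$. We have shown that

$$F_\mu-Le_*\ge ct^4\lambda^{-11}\cdot\#\{\text{irregular tiles}\}-Ct^5L .$$

The window of a site without a $Q'$-label must meet an irregular tile. So $B_{Q'}\le C\lambda\cdot\#\{\text{irregular tiles}\}$, and Eq. (16) follows.

We now remove the error proportional to $L$. If $B_r=0$, then $\sigma\in\mathcal G$ and Eq. (15) is an equality. Otherwise, consider the maximal runs of $r$-labeled sites. Every site without an $r$-label lies within $r-Q'$ of a site without a $Q'$-label. Hence $B_r\le(2r+1)B_{Q'}$. Moreover, the site at distance $r-Q'+1$ beyond the right end of each run has no $Q'$-label. So there are at most $B_{Q'}$ runs.

Delete each run, together with fewer than $Q'$ following sites, so that a whole number of periods of its pattern $g$ is removed. The pattern extends at least $r/2$ beyond both ends of the deleted piece, so $B_{Q'}$ is unchanged. The energy changes by $-e_g$ per deleted site, up to an error per run of at most

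$$C\sum_{j\ge r/2}j\,[\max|\phi_j|+U(j)]\le Ct^4r^{-7}.$$

The shortened period has length at most $B_r$. We apply Eq. (16) to it, and use $e_g\ge e_*$ for the extra deleted sites. This gives

$$F_\mu(\sigma)\ge\sum_{x\ \text{with }r\text{-label}}e_{g(x)}+e_*B_r+(\gamma_0-Ct^4r^{-7})B_{Q'}-Ct^5B_r .$$

Equation (15) follows from $B_{Q'}\ge B_r/(2r+1)$. ∎

## V. STABILITY TO ALL ORDERS

The remainder $\Phi_1$ is small, but it could still split a first-order transition into infinitely many narrow plateaus. In this section we exclude this possibility.

### A. Local bounds

We return to the torus. A site has the *label* $g$ if both it and the site above it have the $r$-label $g$ in their rows. Otherwise it is *bad*. Let $B(n)$ be the number of bad sites. Horizontally or vertically adjacent labels are equal, and

$$B(n)\le\sum_yB_r(n_y)+(2r+1)D(n).$$

For an operator $\Psi$, put $\Psi_Y(n)=\langle n^Y|\Psi|n\rangle$ and

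$$[\Psi]_\kappa(n)=\Psi_\emptyset(n)-\sum_{Y\ne\emptyset}e^{\kappa|Y|}|\Psi_Y(n)| .$$

This quantity is superadditive in $\Psi$ and nonincreasing in $\kappa$. By Gershgorin's theorem, a Hermitian $\Psi$ is bounded below by $\min_n[\Psi]_\kappa(n)$.

**Lemma 7.** *Let $\Psi$ be an interaction and $0<\delta<\kappa\le1$.*

*(a) If every columnar configuration is an eigenvector of $\Psi$, then*

$$[\Psi]_{\kappa-\delta}(n)\ge\sum_yL^{-1}\Psi_\emptyset(n_y)-C\delta^{-2}\|\Psi\|_\kappa D(n),$$

*where each row $n_y$ is regarded as a columnar configuration.*

*(b) If every member of $\mathcal G'\subset\mathcal G$ is an eigenvector of $\Psi$, then*

$$[\Psi]_{\kappa-\delta}(n)\ge\sum_{i\ \rm labeled}L^{-2}\Psi_\emptyset(g(i))-CQ'\delta^{-2}\|\Psi\|_\kappa\,[B(n)+B'(n)],$$

*where $B'$ counts the sites with a label outside $\mathcal G'$.*

*Proof.* Share each off-diagonal element $\Psi_Y$ equally among the sites $i\in Y$. Share each diagonal term equally among the sites $i\in S$. At site $i$, compare $n$ with a reference configuration. In (a), the reference is the columnar extension of the row of $i$. In (b), it is $g(i)$.

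In (b), the shares at bad sites are bounded directly by $C\delta^{-1}\|\Psi\|_\kappa$ per site. The same applies to the off-diagonal shares at sites counted by $B'$. For all other off-diagonal shares, $\Psi_Y$ vanishes on the reference.

It therefore suffices to bound the differences $f(n)-f(\text{reference})$. Such a difference vanishes unless the two configurations differ at some $j\in S$. Join $i$ to $j$ by a shortest path that runs first horizontally and then vertically. This path must contain a kink in case (a), and a bad site in case (b). For a given kink or bad site, and a given choice of $i,j\in S$, at most $1+\operatorname{diam}S$ translations of the term have this property. The weight in Eq. (7) pays for this factor, and the $|S|^2$ choices of $i,j$ cost $C\delta^{-2}$.

Finally, we sum the diagonal shares evaluated on the references. In (a), this gives the stated sum exactly. In (b), the shares have horizontal period at most $Q'$ and mean $L^{-2}\Psi_\emptyset(g)$. Replacing them by their mean costs at most $2Q'\|\Psi\|_\kappa$ for each horizontal run that ends at a bad site, and nothing for a complete row. ∎

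Let $K_1$ be the transformed $H-\mu N$ without $\Phi_1$. Combining Lemma 1, Lemma 7(a), and Proposition 6, we obtain for $\kappa\le1/r$

$$[K_1]_\kappa(n)\ge\sum_{i\ \rm labeled}e_{g(i)}+(e_*+\gamma)B(n)+0.6\,D(n).\tag{17}$$

### B. Iteration

Fix $\mu$, and define

$$\epsilon_1=t^{4.9},\qquad\epsilon_{k+1}=\epsilon_k^{3/2},\qquad\lambda_k=\ln(1/\epsilon_k),$$

$$\kappa_k=\frac{1+2^{-k}}{2r},\qquad\kappa_k'=\frac{\kappa_k+\kappa_{k+1}}2,\qquad m_k=\lceil2^{k+3}r\lambda_k\rceil .$$

Each of $r$, $2^k$, $m_k$, and $|\mathcal G|$ is at most $\lambda_k^C$.

**Proposition 8.** *As long as $m_k<L$, the operator $H-\mu N$ is equivalent, by a unitary commuting with $N$, to $K_k+\Phi_k$. Here*

$$K_k=K_1+W_1+\dots+W_{k-1},\qquad\|W_j\|_{\kappa_j'}\le\lambda_j^C\epsilon_j,\qquad\|\Phi_k\|_{\kappa_k}\le\epsilon_k .$$

*Moreover, $K_k\ge L^2e_*^{(k)}$, where $e_*^{(k)}=L^{-2}\langle g|K_k|g\rangle$ for some $g\in\mathcal G$.*

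*Proof.* We use induction on $k$, together with a decreasing sequence of translation-invariant sets $\mathcal G_k$, starting from $\mathcal G_0=\mathcal G$. Put

$$e_g^{(k)}=L^{-2}\langle g|K_k|g\rangle,\qquad e_*^{(k)}=\min_{g\in\mathcal G_{k-1}}e_g^{(k)},$$

$$\mathcal G_k=\{g\in\mathcal G_{k-1}:\ e_g^{(k)}\le e_*^{(k)}+\epsilon_k^{1/2}\}.$$

We include in the induction hypothesis that $W_j$ is Hermitian and has every member of $\mathcal G_j$ as an eigenvector. Thus the members of $\mathcal G_k$ are eigenvectors of $K_k$.

*Lower bound.* Apply Lemma 7(b) to each $W_j$ with $\mathcal G'=\mathcal G_j$. The error per counted site is at most $\epsilon_j^{0.99}$. The same number bounds $|e_g^{(j+1)}-e_g^{(j)}|$. A minimizer at step $j$ belongs to $\mathcal G_j$, so it also bounds $e_*^{(j+1)}-e_*^{(j)}$ from above.

At a bad site, these errors are covered by $\gamma\gg\sum_j\epsilon_j^{0.99}$. A label removed at step $j$ incurs errors only from steps $j'\ge j$. They are covered by its excess energy $\epsilon_j^{1/2}\gg\sum_{j'\ge j}\epsilon_{j'}^{0.99}$. Adding Eq. (17), we find

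$$[K_k]_{\kappa_k}(n)\ge L^2e_*^{(k)}+\sum_{i:\,g(i)\in\mathcal G_k}\big(e^{(k)}_{g(i)}-e_*^{(k)}\big)+0.6\,D(n).\tag{18}$$

In particular, $K_k\ge L^2e_*^{(k)}$.

*Linear equation.* Write $K,\Phi,m,\kappa$ for $K_k,\Phi_k,m_k,\kappa_k$, and fix $g\in\mathcal G_k$. Let $\mathsf P$ project onto the span of the states $|g^X\rangle$ with $1\le|X|\le m$ and the same particle number as $g$. Such a configuration has $D\ge2$, and all but $2(2r+1)m$ of its sites have label $g$. Equation (18) gives

$$[K]_\kappa(g^X)-L^2e_g^{(k)}\ge1.2-2(2r+1)m\,\epsilon_k^{1/2}\ge1.1 .\tag{19}$$

Equip this span with the $\ell^1$ norm with weights $\omega(X)=e^{\kappa|X|}(m+\operatorname{diam}X)$. Since $K_Y(g)=0$ for $Y\ne\emptyset$, we can write $K_Y(g^X)=\sum[f(g^X)-f(g)]$, summed over the terms with flip set $Y$. Only terms whose support $S$ meets $X$ contribute. For these terms,

$$\frac{\omega(X\triangle Y)}{\omega(X)}\le e^{\kappa|Y|}\Big(1+\frac{\operatorname{diam}S}{m}\Big).$$

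The part proportional to $\operatorname{diam}S/m$ adds at most $Ct|X|/m\le Ct$ to the weighted off-diagonal sum of column $X$.

By Eq. (19), the matrix $\mathsf P(K-L^2e_g^{(k)})\mathsf P$ is therefore diagonally dominant by columns in this norm, with margin at least one. Its inverse has norm at most one. Hence the equation

$$\mathsf P\big(K-L^2e_g^{(k)}\big)\xi^g=-\mathsf P\Phi|g\rangle\tag{20}$$

has a unique solution $\xi^g=\sum_X\xi^g_X|g^X\rangle$, and $\sum_X\omega(X)|\xi_X^g|\le L^2m\epsilon_k$.

*Unitary step.* For each $g$ and $X$, choose a site $i\in X$ whose upper neighbor is not in $X$. Such a site exists because $m<L$. Let $S$ consist of $X$, this neighbor, and the horizontal window of radius $r$ around $i$. Form the term $(S,X,f)$, where $f=\xi_X^g$ if $n=g$ on $S$ and $f=0$ otherwise.

Average over the choices of $i$, and sum over $X$ and $g\in\mathcal G_k$, to obtain $\tilde A$. It is translation invariant because the solution of Eq. (20) is unique. Put $A=\tilde A-\tilde A^\dagger$. Since $\kappa\le1/r$, we have $\|A\|_\kappa\le\lambda_k^C\epsilon_k$.

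The horizontal window distinguishes the members of $\mathcal G$. The adjoint terms require a kink above $i$, so they annihilate all columnar states. Therefore $A|g\rangle=\xi^g$ for every $g\in\mathcal G_k$. Equation (20) then reads $\mathsf P([K,A]+\Phi)|g\rangle=0$.

Let $W_k$ consist of the terms of $[K,A]+\Phi$ with $|X|\le m$. It is Hermitian and has every member of $\mathcal G_k$ as an eigenvector. Lemma 2 and $[N,A]=0$ give $\|[K,A]+\Phi\|_{\kappa_k'}\le\lambda_k^C\epsilon_k$.

Define $\Phi_{k+1}$ by $e^{-A}(K+\Phi)e^A=K+W_k+\Phi_{k+1}$. It has two parts. The terms of $[K,A]+\Phi$ with $|X|>m$ gain a factor $e^{-(\kappa_k'-\kappa_{k+1})m}\le\epsilon_k$. The higher commutators have norm at most $\lambda_k^C\epsilon_k^2$ by Lemma 2. Hence $\|\Phi_{k+1}\|_{\kappa_{k+1}}\le\lambda_k^C\epsilon_k^2\le\epsilon_{k+1}$, which closes the induction. ∎

### C. Plateaus in the particle density

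We now prove the Theorem.

*No other plateaus.* By Proposition 8, the ground-state energy per site is at least $e_*^{(k)}-\epsilon_k$. Some dressed pattern $g\in\mathcal G$ has energy per site at most $e_*^{(k)}+\epsilon_k$, and its density is exactly $\rho_g$.

Let $L\to\infty$ and $k\to\infty$ along a subsequence on which $g$ is fixed. Using the same trial states at any other chemical potential $\mu'$ gives

$$e(\mu')\le e(\mu)-(\mu'-\mu)\rho_g .$$

Thus $\rho(\mu)=\rho_g\in\mathcal F_{Q'}$ wherever $e$ is differentiable. Since $\rho$ is monotone, it is a finite step function, and $\mathcal P\subset\mathcal F_{Q'}$.

*Existence of plateaus.* The estimates on $W_j$ also give

$$e(\mu)\ge e_g-t^{4.8}\quad\text{for the pattern }g\text{ just selected},$$

$$e(\mu)\le e_g+t^{4.9}\quad\text{for every }g\in\mathcal G .\tag{21}$$

The densities $0$ and $1$ occur for large $|\mu|$. Suppose that some other fraction $p/q\in\mathcal F_Q$ has no plateau, and let $g$ be its uniform pattern. Then the density jumps across $p/q$ at some $\mu_c$, from $\rho_{g'}$ to $\rho_{g''}$ with $g',g''\in\mathcal G$. Write $p/q=\nu\rho_{g'}+(1-\nu)\rho_{g''}$. By Eq. (21) and continuity, at $\mu_c$ we have

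$$e_g\ge\nu e_{g'}+(1-\nu)e_{g''}-2t^{4.8}.\tag{22}$$

Now subtract from $F$ the amount $\gamma_0$ for each window of length $q$ that does not contain exactly $p$ particles. By Lemma 4, the minimizer of this modified energy at density $p/q$ is balanced. It is therefore a translate of $g$, which has no such windows.

Compare it with a row made of two long blocks of $g'$ and $g''$, in the proportion $\nu:(1-\nu)$. Each of these patterns has at least one such window per period, because its density differs from $p/q$. Hence

$$e_g\le\nu e_{g'}+(1-\nu)e_{g''}-\gamma_0/Q' .$$

This contradicts Eq. (22), since $\gamma_0/Q'\ge ct^4\lambda^{-14}\gg t^{4.8}$. Therefore $\mathcal F_Q\subset\mathcal P$, and the Theorem is proved. ∎

## VI. SUMMARY

We have determined the nature of the multi-plateau region of hard-core bosons with in-plane dipole-dipole interaction at small hopping. The complete devil's staircase of the classical model is destroyed by arbitrarily weak hopping. It is replaced by a finite sequence of commensurate striped solids separated by first-order transitions. The longest period is asymptotic to $(2/\pi)\ln(V/t)$, and the number of plateaus is asymptotic to $(12/\pi^4)\ln^2(V/t)$.

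The result concerns zero temperature and polarization exactly along a lattice axis. We have not estimated $t_0$, and the proof does not reach the value $t/V=0.61$ simulated in Ref. [4]. It also leaves open which fractions with denominators between $Q$ and $Q'$ occur. These make up a vanishing proportion of the plateaus as $t/V\to0$.
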